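\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title{An Unsigned Spectral Gap in Free Products of Torsion-free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be an element of a free product of torsion-free groups which is not conjugate into a factor. The bound $\scl(g)\ge1/2$ says that $-\chi(S)\ge\deg(S)$ for oriented surfaces $S$ whose boundary wraps positively around $g$. We remove both orientation hypotheses: every boundary-incompressible surface, orientable or not, satisfies $-\chi(S)\ge\frac23\deg(S)$, with the degree counted without signs. The constant improves to $\frac{d+1}{d+3}$ if the $d$-generator subgroups of the factors are locally indicable and $d\ge4$.
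\end{abstract}
\maketitle

\section{Introduction}
Let $G=*_\lambda G_\lambda$, let $X$ be a $K(G,1)$, and let $\gamma:S^1\to X$ represent $g\in G$. A \emph{$g$-surface} is a compact surface $S$, possibly non-orientable, with a map $f:S\to X$ and a union $\partial_gS$ of boundary components meeting every component of $S$, such that
\begin{itemize}
\item $f|_{\partial_gS}=\gamma\circ\pi$ for a covering map $\pi:\partial_gS\to S^1$;
\item every other boundary component represents an element conjugate into a factor.
\end{itemize}
The \emph{degree} $\deg(S)$ is the number of sheets of $\pi$. Thus $g^k$ and $g^{-k}$ both contribute $|k|$.

An annulus bounded by $g^k$ and $g^{-k}$ shows that trivial cancellation must be excluded. Orient $\partial_gS$ by $\pi$. A properly embedded arc is \emph{cancelling} if its endpoints lie in one fiber of $\pi$, its image is a null-homotopic loop, and $\partial_gS$ points to the same side of the arc at both ends. We call $S$ \emph{boundary-incompressible} if it has no cancelling arc.

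\subsection{Main results}
\begin{theoremx}\label{main}
Let $G=*_\lambda G_\lambda$ be a free product of torsion-free groups, and suppose $g\in G$ is neither a proper power nor conjugate into a factor. Then every boundary-incompressible $g$-surface satisfies
$$-\chi(S)\ge\tfrac23\deg(S).$$
\end{theoremx}

For a proper power one applies the theorem to the root, which only increases the degree.

A group is \emph{locally indicable} if each nontrivial finitely generated subgroup maps onto $\mathbb Z$. A group is torsion-free exactly when its $1$-generator subgroups are locally indicable. Assuming this for more generators brings the constant arbitrarily close to $1$.

\begin{theoremx}\label{dgen}
In Theorem \ref{main}, suppose also that every subgroup of a factor generated by $d$ elements is locally indicable. Then
$$-\chi(S)\ge\frac{d+1}{d+3}\deg(S).$$
\end{theoremx}

Unsigned estimates apply to products of conjugates of powers of $g$ whose exponents sum to zero, where $\scl$ gives no information.

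\begin{corx}\label{equation}
With $G$ and $g$ as in Theorem \ref{main}, suppose a nontrivial element of a factor is written as $\prod_{i=1}^k h_ig^{n_i}h_i^{-1}$, with $k$ minimal. Then $\sum|n_i|\le\frac32(k-1)$. In particular, more than half of the exponents are $\pm1$.
\end{corx}

Chen \cite{Chen}, and independently Ivanov--Klyachko \cite{IK}, proved the gap $\scl\ge1/2$ in free products of torsion-free groups, and Chen--Heuer \cite{CH} extended it to graphs of groups. These results concern the signed degree of oriented surfaces.

Unsigned estimates go back to Duncan--Howie \cite{DH}, who treated locally indicable factors; see also Louder--Wilton \cite{LW} for free groups. Chen--Lodha \cite{CL} proved $-\chi(S)\ge\deg(S)$ for oriented surfaces and left-orderable factors, and used this to solve the Wiegold problem. Further work on that case appears in \cite{GMW}. For arbitrary torsion-free $A$, Chen \cite{CK} proved the same inequality for words of exponent sum one in $A*\mathbb Z$.

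Theorem \ref{main} needs neither an order on the factors nor a special form of the word. It covers all the surfaces considered in \cite{CL}. Indeed, in an oriented surface a cancelling arc joins boundary components of opposite signs, and a neighborhood of their union with the arc is a boundary compression in the sense of that paper.

We do not obtain the expected constant, which would be attained by a once-punctured torus bounding a commutator.

\begin{conj}\label{conj}
Theorem \ref{main} holds with $1$ in place of $2/3$.
\end{conj}

By the proof of Corollary \ref{equation}, this would imply Levin's conjecture that every equation over a torsion-free group is solvable; see \cite{CK,EH} for that problem. Proposition \ref{local} gives the constant $1$ under an orientation hypothesis at just one point of $\gamma$, and this includes the gap $\scl\ge1/2$.

\subsection{Contents of paper}
Section \ref{sec2} cuts a surface into polygons and proves Proposition \ref{local}. Section \ref{sec3} groups the positions of the word according to how strongly the surface connects them. It uses the principal partitions of a graph \cite{Nar}, a rescaling of vectors due to Barthe and Forster \cite{Bar,For}, and von Neumann dimension \cite{Luck}. Submodular functions are used for related questions in free groups in \cite{ST}. Section \ref{sec4} studies the groupings of least complexity and proves the main results.

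\section{Arc systems}\label{sec2}
Write $G=A*B$, where $A$ is a factor occurring in a cyclically reduced form of $g$ and $B$ is the free product of the others. By the theorems of Kurosh and Grushko, $B$ inherits the hypotheses on the factors in Theorems \ref{main} and \ref{dgen}. After conjugation,
$$g=c_1c_2\cdots c_m,$$
where $m\ge2$ is even and the nontrivial \emph{letters} $c_i$ lie alternately in $A$ and $B$.

Build $X$ by joining a $K(A,1)$ to a $K(B,1)$ by an interval with midpoint $*$. Choose $\gamma$ to cross $*$ at $m$ points, called \emph{positions}. They are indexed by $J=\mathbb Z/m$, so that letter $i$ runs from position $i$ to position $i+1$. Fix a $g$-surface $S$ of degree $n$.

\begin{definition}
An \emph{arc system} is a collection of disjoint properly embedded arcs pairing the $nm$ points of $\pi^{-1}(J)$. We require each arc to have null-homotopic image, and the $A$-letters at its two ends to lie on the same side of it.
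\end{definition}

To obtain one, homotope the other boundary components away from $*$, make $f$ transverse to $*$, and take the arc components of $f^{-1}(*)$. Every arc has an $A$-side and a $B$-side. If $S$ is boundary-incompressible, the ends of any arc in any arc system lie over different positions.

Cut $S$ along the $E=nm/2$ arcs, and call the pieces homeomorphic to a disk simply \emph{disks}. The boundary of a disk $\Pi$ alternates between $|\Pi|\ge2$ arcs and the same number of letters. These letters belong to a single factor, and their product, with the appropriate signs, is trivial. All other pieces have nonpositive Euler characteristic. So if there are $P$ disks,
\begin{equation}\label{euler}
-\chi(S)\ge E-P.
\end{equation}

Call an arc \emph{coherent} if its ends lie over positions of opposite parity. The following is a local form of the counting argument in \cite{Chen}. It needs neither incompressibility nor the assumption that $g$ is not a proper power.

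\begin{prop}\label{local}
If $\alpha$ coherent arcs end over a given position, then $-\chi(S)\ge\alpha$.
\end{prop}
\begin{proof}
Number the positions and letters $1,\dots,m$, starting at the given position. Give each side of an incoherent arc weight $1/2$. A side of a coherent arc joins the end of a letter $i$ to the start of a letter $j$. Give it weight $1$ if $i<j$, and $0$ otherwise.

A coherent arc with ends $q,q'\ne1$ has sides $(q-1,q')$ and $(q'-1,q)$, of total weight $1$. A coherent arc with ends $1,q'$ has sides $(m,q')$ and $(q'-1,1)$, of total weight $0$. The weights therefore sum to $E-\alpha$.

Around a disk, incoherent sides are the places where the direction of the letters reverses, so their number is even. If there are none, the letters do not all have the same index, since the factors are torsion-free, and so some side has weight $1$. Either way the disk has weight at least $1$. Hence $P\le E-\alpha$.
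\end{proof}

If $S$ is oriented and $\pi$ preserves orientation, all arcs are coherent and $\alpha=n$. The description of $\scl$ by surfaces \cite{Cal} then gives $\scl(g)\ge1/2$.

We will use one operation on arc systems. Suppose two arcs on a disk divide its boundary word into two subwords with trivial product. Surgery along a chord joining these arcs replaces them by two new arcs with the same four endpoints, and replaces the disk by two disks carrying the subwords. The result is again an arc system. We call this \emph{splitting} the disk. Splitting an $A$-disk leaves the other $A$-disks unchanged, and likewise for $B$.

\section{Partitions of the positions}\label{sec3}
From now on $S$ is boundary-incompressible and $g$ is not a proper power.

\subsection{The graphs of a partition}
For a partition $\cP$ of $J$, put $\rk\cP=m-|\cP|$. Given an arc system, an arc is \emph{internal} if its ends lie over the same block of $\cP$. A disk is \emph{internal} if all its arcs are. Let $x(\cP)$ and $p(\cP)$ count the internal arcs and disks, and put $c(\cP)=x(\cP)-p(\cP)$. Counting sides of arcs gives
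\begin{equation}\label{cost}
2c(\cP)=\sum_{\Pi\text{ internal}}(|\Pi|-2)+\#\{\text{open sides}\},
\end{equation}
where an \emph{open side} is a side of an internal arc not lying on an internal disk.

Let $\Sigma_A(\cP)$ be the graph with vertex set $\cP$ and one edge for each $A$-letter $i$. This edge runs from the block of $i$ to the block of $i+1$ and has label $c_i$. Define $\Sigma_B(\cP)$ similarly, and let $\Sigma(\cP)$ be the disjoint union of the two graphs. An internal disk traces a loop in $\Sigma(\cP)$ with trivial label.

The \emph{group} of a component is the image of its fundamental group in $A$ or $B$. It is trivial or infinite, and we call the component \emph{trivial} in the first case. Let $\tau(\cP)$ be the number of trivial components, and put
$$\rho(\cP)=|\cP|-\tau(\cP).$$
If $v(\Sigma)$ is the number of vertices of a component $\Sigma$, then
\begin{equation}\label{valence}
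2\rho(\cP)=\sum_{\Sigma\text{ trivial}}(v(\Sigma)-2)+\sum_{\Sigma\text{ nontrivial}}v(\Sigma).
\end{equation}
Every term is nonnegative, because there are no isolated vertices and letters are nontrivial.

\begin{lemma}\label{rank}
If $\cP$ is not the partition into singletons, then $\rho(\cP)\ge1$.
\end{lemma}
\begin{proof}
Suppose $\rho(\cP)=0$. Then each component has two vertices, and all its edges join them and have the same label when oriented in the same direction. Form a graph $\Delta$ whose vertices are the components and whose edges are the blocks. Every vertex of $\Delta$ has valence two. The word $g$ traces a surjective immersed loop in $\Delta$, so $\Delta$ is a circle and this loop covers it. Some block has more than one element, so the covering has degree at least two. Thus $g$ is a proper power, a contradiction.
\end{proof}

Let $I_A$ index the $A$-letters. The labels define a cover of $\Sigma_A(\cP)$ with vertex set $A\times\cP$ and edge set $A\times I_A$. The edge $(h,i)$ runs from $(h,[i])$ to $(hc_i,[i+1])$. Its boundary operator is
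$$\partial_\cP:\ell^2(A\times I_A)\longrightarrow\ell^2(A\times\cP).$$
We make the same construction for $B$. Throughout, $\dim$ denotes the von Neumann dimension of the closure, over $A$ or $B$ as appropriate, and dimensions from the two factors are added.

The orthogonal complement of the image of $\partial_\cP$ consists of the locally constant $\ell^2$-functions. A trivial component contributes dimension $1$ to it, and a component with infinite group contributes $0$. Consequently
\begin{equation}\label{beta}
\beta(\cP):=\dim\ker\partial_\cP=m-2|\cP|+\tau(\cP)=\rk\cP-\rho(\cP).
\end{equation}

\subsection{Levels}
For $t\ge0$ define the convex piecewise linear function
$$\kappa(t)=\max_{\cP}\bigl(x(\cP)-t\rk\cP\bigr).$$
Call its breakpoints \emph{critical}. On the lattice of partitions, $x$ is supermodular and $\rk$ is submodular. Writing $\phi_t=x-t\rk$, we get for $t<t'$
$$\phi_t(\cP\vee\cQ)+\phi_{t'}(\cP\wedge\cQ)\ge\phi_t(\cP)+\phi_{t'}(\cQ)+(t'-t)\bigl(\rk\cQ-\rk(\cP\wedge\cQ)\bigr).$$
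Hence every maximizer at $t'$ refines every maximizer at $t$.

It follows that at a noncritical $t>0$ there is a unique maximizer $\cP_t$, which is locally constant in $t$ and becomes finer as $t$ grows. At a critical $t$, write $\cP_t^-$ and $\cP_t^+$ for the partitions just before and just after $t$. Both are maximizers at $t$. For small $t$ all arcs are internal. For large $t$ all blocks are singletons and no arc is internal. Since $E=nm/2$, we have $\kappa(t)>0$ for $t\le n/2$, so that
\begin{equation}\label{half}
\rho(\cP_t)\ge1\qquad(t<n/2).
\end{equation}

Only finitely many functions $x$ arise from arc systems on $S$. \emph{Fix an arc system maximizing $\int_0^\infty\kappa(t)\,dt$.} The notation $x,p,c,\kappa,\cP_t,P$ will refer to this system.

The \emph{level} of a pair of distinct positions is the supremum of those $t$ for which they lie in one block of $\cP_t$. This assigns a level to each arc. The level of a disk is the least level of its arcs. Note that
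\begin{equation}\label{levels}
\int_0^\infty x(\cP_t)\,dt=\text{the sum of the levels of the arcs}.
\end{equation}

The boundary of a disk may visit a vertex of the covering graph several times. Our choice of arc system lets us remove the repetitions that matter. Say that a disk has a \emph{repetition} if two of its arcs have the same level $t$, lie over the same block of $\cP_t^-$, and divide its boundary word into subwords with trivial product.

Split an $A$-disk at a repetition. Both new arcs have level at least $t$. By \eqref{levels}, the new system, evaluated on the old partitions $\cP_t$, already gives an integral at least $\int\kappa$. Maximality forces equality. Therefore both new arcs have level exactly $t$, and the old partitions are still maximizers. The latter holds for almost every parameter, and hence by continuity on the closed intervals between critical values.

Repeat until no $A$-disk has a repetition. This terminates, since the number of $A$-disks increases. Each original $A$-disk has now been divided into disks, which we call its \emph{fragments}, and its level is the least level of a fragment. Starting again from the fixed system, define fragments of $B$-disks in the same way.

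The boundary word of a fragment lifts to a finitely supported chain $z$ on $A\times I_A$ or $B\times I_B$, unique up to translation and sign. For a set $R$ of original disks, let $M(R)$ be the closed invariant subspace generated by the chains of all their fragments, and put $r(R)=\dim M(R)$. If the disks in $R$ are internal to $\cP_t$, then $M(R)\subset\ker\partial_{\cP_t}$, and so
\begin{equation}\label{rbeta}
r(R)\le\beta(\cP_t).
\end{equation}

\subsection{Counting the disks of one level}
We need the following form of the Barthe--Forster rescaling.

\begin{lemma}\label{forster}
Let $v_1,\dots,v_q$ be nonzero vectors in $\mathbb R^N$. Suppose each subspace $W$ contains at most $t\dim W$ of them, counted with multiplicity. For any $t'>t$ there is an inner product in which the orthogonal projections onto the lines $\mathbb Rv_i$ have sum at most $t'I$.
\end{lemma}
\begin{proof}
For a positive definite matrix $Q$ with eigenvalues $\mu_j$, put
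$$H(Q)=\sum_i\log(v_i^TQv_i)+\operatorname{tr}Q-t'\log\det Q.$$
By Edmonds' theorem \cite{Ed}, a nonnegative weighting of the vectors is a convex combination of indicators of independent sets whenever each subset has weight at most its rank. This applies to the constant weight $1/t$. Hadamard's inequality on each independent set then gives
$$\sum_i\log(v_i^TQv_i)\ge t\sum_j\log\min(\mu_j,1)-C,$$
with $C$ independent of $Q$. So $H(Q)\to\infty$ if any eigenvalue tends to $0$ or $\infty$, and $H$ has a minimum. At the minimum,
$$\sum_i\frac{v_iv_i^T}{v_i^TQv_i}+I=t'Q^{-1}.$$
Thus $\sum_i(v_i^TQy)^2/(v_i^TQv_i)\le t'\,y^TQy$ for every $y$, as required.
\end{proof}

\begin{lemma}\label{drop}
If $R$ is a set of disks of level $t$, then
$$|R|\le t\dim\partial_{\cP_t^+}M(R).$$
\end{lemma}
\begin{proof}
It suffices to treat $A$-disks. Work in the arc system obtained by splitting them into fragments.

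An arc $a$ of level $t$ joins distinct blocks $N,N'$ of $\cP_t^+$ contained in one block of $\cP_t^-$. Associate to it the vector $v_a=e_N-e_{N'}\in\mathbb R^{\cP_t^+}$. Since $\cP_t^+$ is a maximizer at $t$, any $j$ of its blocks are joined to one another by at most $t(j-1)$ arcs. So the vectors $v_a$ satisfy the hypothesis of Lemma \ref{forster}. Fix $t'>t$, apply that lemma separately within each block of $\cP_t^-$, and take the orthogonal sum. This gives an equivalent invariant inner product on $\ell^2(A\times\cP_t^+)$, which does not affect dimensions.

For each $\Pi\in R$, choose a fragment of level $t$, with chain $z_\Pi$. The vector $w_\Pi=\partial_{\cP_t^+}z_\Pi$ is a sum of terms $\pm h\otimes v_a$, one for each arc of level $t$ on the fragment. There are no repetitions, so these terms lie over distinct elements of $A\times\cP_t^-$ and are mutually orthogonal. Hence $w_\Pi\ne0$, and the projection onto its span is at most the sum of the projections onto the spans of its terms.

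Each arc has only one $A$-side. Summing over $R$ and all translates therefore gives
$$T:=\sum_{\Pi\in R}\sum_{h\in A}\operatorname{proj}_{hw_\Pi}\ \le\ \sum_{a\text{ of level }t}I\otimes\operatorname{proj}_{v_a}\ \le\ t'I.$$
The positive equivariant operator $T$ has von Neumann trace $|R|$, and its image lies in the closure of $\partial_{\cP_t^+}M(R)$. Thus $|R|\le t'\dim\partial_{\cP_t^+}M(R)$. Let $t'\to t$.
\end{proof}

For noncritical $t>0$ define
\begin{equation}\label{F}
F(t)=\min_R\Bigl(x(\cP_t)-|R|-t\bigl(\rk\cP_t-r(R)\bigr)\Bigr),
\end{equation}
where $R$ runs over sets of disks internal to $\cP_t$.

\begin{lemma}\label{function}
The function $F$ extends to a continuous, piecewise linear, nonnegative function on $[0,\infty)$, with $F(0)=E-P$. Moreover, if $s$ is noncritical and $\rho(\cP_s)=1$, then $c(\cP_s)\le E-P$.
\end{lemma}
\begin{proof}
We have $F=\kappa-D$, where $D(t)=\max_R(|R|-t\,r(R))$. At a critical $t$ the collection of available disks shrinks, so $D(t^+)\le D(t^-)$. Conversely, write a set of disks internal to $\cP_t^-$ as $R'\sqcup R''$, where $R''$ consists of those of level $t$. The operator $\partial_{\cP_t^+}$ kills $M(R')$, so Lemma \ref{drop} gives
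$$|R''|\le t\bigl(r(R'\sqcup R'')-r(R')\bigr).$$
Hence $D(t^+)\ge D(t^-)$, and $F$ is continuous.

By \eqref{beta} and \eqref{rbeta}, the slopes of $F$ are nonpositive. It vanishes for large $t$, so it is nonnegative. Its limit at $0$ is $E-P$.

Exactly $t(\rk\cP_t^--\rk\cP_t^+)$ arcs have level $t$, since both partitions are maximizers at $t$. By Lemma \ref{drop} and the inclusion $\ker\partial_{\cP_t^+}\subset\ker\partial_{\cP_t^-}$, at most $t(\beta(\cP_t^-)-\beta(\cP_t^+))$ disks have level $t$. Summing over critical $t<s$, we obtain
$$E-P-c(\cP_s)\ge\sum_{t<s}t\bigl(\rho(\cP_t^-)-\rho(\cP_t^+)\bigr)=\int_0^s\bigl(\rho(\cP_t)-\rho(\cP_s)\bigr)\,dt.$$
If $\rho(\cP_s)=1$, neither $\cP_s$ nor any coarser partition consists of singletons. The integrand is then nonnegative by Lemma \ref{rank}.
\end{proof}

\section{The unsigned gap}\label{sec4}
Theorems \ref{main} and \ref{dgen} both follow from the next statement.

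\begin{theorem}\label{refine}
Suppose all $d$-generator subgroups of $A$ and $B$ are locally indicable, where $d\ge1$, and put $u=\max\{4,d+1\}$. Then
$$E-P\ge\frac{u}{u+2}\,n.$$
\end{theorem}

Call a partition $\cP$ \emph{tame} if the groups of all components of $\Sigma(\cP)$ are locally indicable. We estimate $F$ from below at tame partitions, and from above at the other partitions with $\rho=1$.

\subsection{Tame partitions}
The next lemma applies the method of Duncan--Howie \cite{DH} to the internal part of the surface. Its count of sign changes follows the stacking argument of \cite{LW}.

We use the following results of Howie \cite{How}. Suppose $A'$ and $B'$ are locally indicable, and $g'\in A'*B'$ is cyclically reduced of length at least two and is not a proper power. Then $(A'*B')/\langle\!\langle g'\rangle\!\rangle$ is locally indicable, and no nonempty proper subword of $g'$ is trivial in it. Also, every locally indicable group has a right-invariant total order \cite{BH}.

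\begin{lemma}\label{tame}
If $t<n/2$ is noncritical and $\cP_t$ is tame, then $c(\cP_t)\ge n-t$.
\end{lemma}
\begin{proof}
Write $\cP=\cP_t$.

\begin{claim}\label{order}
There is a total order on $J$ such that, going around any internal disk, its arcs neither all increase nor all decrease.
\end{claim}
\begin{proof}
Choose a base vertex in each component of $\Sigma_A(\cP)$. For each block $N$, let $h_N\in A$ label a path from the relevant base vertex to $N$. Let $A'$ be the free product of the groups of these components and of infinite cyclic groups $\langle s_N\rangle$, one for each block. If letter $i$ runs from $N$ to $N'$, put
$$c_i'=s_N^{-1}\,(h_Nc_ih_{N'}^{-1})\,s_{N'}\in A',$$
where the middle term lies in the group of its component. There is a homomorphism $A'\to A$ with $s_N\mapsto h_N$ and $c_i'\mapsto c_i$. Construct $B'$ similarly.

Both new groups are locally indicable. The word $g'=c_1'\cdots c_m'$ maps to $g$ letter by letter, so it is cyclically reduced and not a proper power. The boundary word of each internal disk is still trivial in the new letters.

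Choose a right-invariant order on $(A'*B')/\langle\!\langle g'\rangle\!\rangle$. The images $y_i$ of the prefixes $c_1'\cdots c_{i-1}'$ are distinct and satisfy $y_ic_i'=y_{i+1}$ for all $i\in J$. Order $J$ accordingly. If all arcs around an internal disk increased, or all decreased, its boundary word would move one of the $y_i$. This is impossible, since that word is trivial.
\end{proof}

Define $\sigma$ on $\pi^{-1}(J)$ to be $+1$ at the higher end of an internal arc, $-1$ at the lower end, and $0$ at the ends of the other arcs. Give each letter on $\partial_gS$ the weight $\frac12|\sigma(\text{start})-\sigma(\text{end})|$, and let $W$ be the total weight.

On an internal disk, letters with signs $(+,+)$ and $(-,-)$ occur equally often. By Claim \ref{order} they do occur, so the disk $\Pi$ has weight at most $|\Pi|-2$. The remaining letters have total weight at most the number of open sides. Hence $W\le2c(\cP)$ by \eqref{cost}.

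Comparing $\cP$ with the one-block partition shows that at most $t(|\cP|-1)$ arcs are not internal. So some block $N$ has fewer than $2t<n$ arcs leaving it. In particular $N$ is not a singleton. Let $q_+$ and $q_-$ be its largest and smallest elements. Their preimages alternate along $\partial_gS$, so
$$W\ge\sum_{\pi^{-1}(q_+)}\sigma-\sum_{\pi^{-1}(q_-)}\sigma\ge2n-2t.\qedhere$$
\end{proof}

\subsection{The remaining partitions}
A torsion-free group with few generators and enough short relations is locally indicable.

\begin{lemma}\label{short}
A torsion-free group $K$ is locally indicable in each of the following cases:
\begin{enumerate}
\item it has two generators satisfying a nontrivial relation of length at most $4$;
\item it has three nontrivial generators satisfying two cyclically reduced relations of length $3$, distinct up to inversion and cyclic permutation.
\end{enumerate}
\end{lemma}
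\begin{proof}
A proper quotient of $\mathbb Z^2$ or of the Klein bottle group is virtually cyclic. Thus all torsion-free quotients of these two groups are locally indicable.

(1) Cyclically reduce the relator. If a generator occurs at most once, then $K$ is cyclic. Otherwise, up to symmetry, the relator is $a^2b^2$, $abab$, $abab^{-1}$ or $aba^{-1}b^{-1}$. The second forces $ab=1$. The others define the Klein bottle group or $\mathbb Z^2$.

(2) Up to symmetry, each relator is $a^2b$ or $abc$. Suppose one is $a^2b$, so that $K=\langle a,c\rangle$. If the other omits $c$, it forces $a^3$, $a^4$ or $a^5$ to be trivial, which is impossible. If it contains $c$ once, then $K$ is cyclic. If it contains $c$ twice, it gives $c^2=a^{\pm1}$ or $c^2=a^{\pm2}$, and (1) applies.

Finally, suppose both relators involve all three generators. They express $c$ as two different words of length two in $a,b$, and (1) applies again.
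\end{proof}

\begin{lemma}\label{wild}
If $t$ is noncritical, $\rho(\cP_t)=1$, and $\cP_t$ is not tame, then
$$F(t)+2t\le\Bigl(1+\frac2u\Bigr)c(\cP_t).$$
\end{lemma}
\begin{proof}
Write $\cP=\cP_t$, $c=c(\cP)$ and $\theta=2c/u$. We must show that $F(t)\le c+\theta-2t$.

Taking $R$ to consist of all internal disks in \eqref{F} gives $F(t)\le c-t$. So we may assume $t>\theta$. Suppose next that, for some $j\ge1$, there is a set $R$ with $r(R)\le\beta(\cP)-j$ which omits at most $j\theta$ of the internal disks. Then
$$F(t)\le c-t-j(t-\theta)\le c+\theta-2t.$$
We may therefore also assume that
\begin{equation}\label{dense}
\begin{gathered}
\text{if $j\ge1$ and $r(R)\le\beta(\cP)-j$,}\\
\text{then $R$ omits more than $j\theta$ internal disks.}
\end{gathered}
\end{equation}
We will deduce $2c>u\theta$, a contradiction.

Let $\Sigma$ be a component whose group $K$ is not locally indicable. By \eqref{valence}, it has one or two vertices. Call two edges \emph{parallel} if, suitably oriented, they have the same initial vertex, terminal vertex and label.

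If $\Sigma$ has two vertices, choose a parallel class $C$ of edges joining them. Use an edge of $C$ as a spanning tree to rewrite all labels in $K$. The edges of $C$ then have trivial labels, and the other edges have nontrivial labels. For an internal disk $\Pi$ in $\Sigma$, let $\ell(\Pi)$ count its letters outside $C$. If $\Sigma$ has one vertex, keep the labels and put $\ell(\Pi)=|\Pi|$.

\begin{claim}\label{extra}
$\displaystyle 2c\ge t+\sum_{\Pi\text{ in }\Sigma}\max\{\ell(\Pi)-2,0\}$.
\end{claim}
\begin{proof}
We select a component $\Sigma'$ and a parallel class $C'$ in it. If $\Sigma$ has two vertices, take $\Sigma'=\Sigma$ and $C'=C$. Otherwise \eqref{valence} supplies another component $\Sigma'$, which is either trivial with three vertices or nontrivial with one. In the first case take any class $C'$. In the second, take a class with label $y$ such that no label is $y^k$ with $|k|\ge2$. Such a class exists because the factors are torsion-free.

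In each case $C'$ can be oriented so that the set $Y$ of initial positions of its edges is a proper subset of a block $N$. Since $\cP$ is a maximizer at $t$, at least $t$ arcs join $Y$ to $N\setminus Y$. Mark their sides belonging to $\Sigma'$.

Consider an internal disk $\Pi$ in $\Sigma'$ with $l$ letters outside $C'$. We cannot have $l=1$. Indeed, if $C'$ consists of non-loops, the remaining edge would be parallel to $C'$ or be a loop with trivial label. If $C'$ consists of loops, the remaining label would be a power of $y$.

If $l\ge2$, the disk has at most $|\Pi|-l$ marked sides, since each meets the initial end of a different letter in $C'$. If $l=0$, its boundary reverses direction along $C'$ at least twice, and the sides at these reversals are unmarked. Thus in all cases
$$|\Pi|-2\ge\#\{\text{marked sides on }\Pi\}+\max\{l-2,0\}.$$
The other marked sides are open. The claim now follows from \eqref{cost}.
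\end{proof}

Let $y_1,\dots,y_k$ be the distinct nontrivial labels in $\Sigma$, up to inversion. They generate $K$, so $k\ge d+1\ge2$. Let $F_k$ be the free group on these symbols. Each fragment of a disk $\Pi$ in $\Sigma$ spells a word in $\ker(F_k\to K)$ of length at most $\ell(\Pi)$. Every nontrivial element of this kernel has cyclically reduced length at least $3$.

\begin{claim}\label{relators}
Let $0\le i\le k-2$, and let $\omega_1,\dots,\omega_i\in\ker(F_k\to K)$. More than $(k-1-i)\theta$ disks in $\Sigma$ have a fragment whose word lies outside the normal closure of $\omega_1,\dots,\omega_i$.
\end{claim}
\begin{proof}
Let $b$ be the rank of $\pi_1\Sigma$. The component $\Sigma$ contributes $b-1$ to $\beta(\cP)$. The surjection $\pi_1\Sigma\to F_k$ sends each free generator to $1$ or to some $y_j^{\pm1}$, so its kernel is normally generated by $b-k$ elements.

The preimage of the stated normal closure is therefore normally generated by $b-k+i$ loops, all with trivial label in $K$. The lifted chain of any loop in this preimage is a linear combination of translates of the lifted chains of those loops. These span a module of dimension at most $b-k+i$.

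Omitting the disks described in the claim thus leaves a set $R$ of internal disks with $r(R)\le\beta(\cP)-(k-1-i)$. Apply \eqref{dense}.
\end{proof}

Let $L$ be the sum in Claim \ref{extra}. Taking $i=0$ in Claim \ref{relators} gives
$$L>(k-1)\theta\ge d\theta.$$
We check that also $L>3\theta$. This is clear if $k\ge4$.

If $k=2$, all nontrivial relators have length at least $5$ by Lemma \ref{short}. More than $\theta$ disks then contribute at least $3$ each.

If $k=3$, more than $2\theta$ disks contribute at least $1$ each. By Lemma \ref{short}, there is at most one relator of length $3$ up to inversion and cyclic permutation. Apply Claim \ref{relators} with this relator, or with $i=0$ if there is none. It shows that more than $\theta$ disks contribute at least $2$ each. Again $L>3\theta$.

Hence $L>(u-1)\theta$. Claim \ref{extra} now gives $2c\ge t+L>u\theta$, the desired contradiction.
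\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{refine}]
Put $\Psi(t)=F(t)+2t$ and $b=(1+2/u)(E-P)$, and suppose $b<n$. By Lemma \ref{function}, the function $\Psi$ is continuous and piecewise linear, with
$$\Psi(0)=E-P\le b,\qquad\Psi(n/2)\ge n.$$
So there is a noncritical $t\in(0,n/2)$ at which $\Psi$ is differentiable, $\Psi'(t)>0$, and
$$b<\Psi(t)<n.$$
Let $R$ attain the minimum in \eqref{F} at $t$. By \eqref{beta}, \eqref{half} and \eqref{rbeta},
$$1\le\rho(\cP_t)\le\rk\cP_t-r(R)=-F'(t)<2.$$
Thus $\rho(\cP_t)=1$. If $\cP_t$ is not tame, Lemmas \ref{wild} and \ref{function} give $\Psi(t)\le b$, a contradiction.

Suppose $\cP_t$ is tame. Choose lifts of the edges of each component of $\Sigma(\cP_t)$ in a single component of its cover. This expresses $r(R)$ as a sum of von Neumann ranks of matrices over the integral group rings of the component groups. A matrix over the complex group ring of a locally indicable group has integer von Neumann rank, by Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}. So $r(R)$ is an integer, and $\rk\cP_t-r(R)=1$. By \eqref{F} and Lemma \ref{tame},
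$$\Psi(t)=x(\cP_t)-|R|+t\ge c(\cP_t)+t\ge n,$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dgen}]
Combine \eqref{euler} with Theorem \ref{refine}. For torsion-free factors take $d=1$, so that $u=4$. In general $u\ge d+1$, and $u/(u+2)$ increases with $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equation}]
As in \cite{CK,CL}, the expression gives a connected planar $g$-surface with $k+1$ boundary components and degree $\sum|n_i|$. A cancelling arc would join two components of $\partial_gS$. Removing a neighborhood of their union with the arc would replace them by one boundary component representing a power of $g$, contrary to the minimality of $k$.

The surface is therefore boundary-incompressible, and Theorem \ref{main} gives $k-1\ge\frac23\sum|n_i|$. No $n_i$ is zero, so if $k_1$ of them are $\pm1$, then $2k-k_1\le\frac32(k-1)$. Hence $k_1>k/2$.
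\end{proof}

\begin{remark}
The loss from $1$ to $2/3$ occurs only in Lemma \ref{wild}. If every $\cP_t$ with $t<n/2$ and $\rho(\cP_t)=1$ is tame, the same proof works with $b=E-P$ and gives $-\chi(S)\ge\deg(S)$. What remains of Conjecture \ref{conj} is the case where one of these partitions is not tame.
\end{remark}

\end{document}
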